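\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{H^1_k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[A vector field proof for non-monotonic shear flows]
{Inviscid damping and vorticity depletion for non-monotonic shear flows:
a vector field proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu, Iyer and Jia on linear inviscid
damping and vorticity depletion in a periodic channel, for spectrally stable $C^4$
shear flows with one non-degenerate critical point. The proof uses one resolvent
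bound and a scaling vector field, and it yields every depletion exponent below $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The behavior of an ideal fluid near a shear flow has been studied since the time of
Kelvin, Rayleigh and Orr. In two dimensions the shear mixes the vorticity, and this
makes the velocity of a perturbation decay. For spectrally stable monotonic flows
such ``inviscid damping'' is well understood at the linear level, see for instance
\cite{Zil,WZZ1,Jia,GNRS}. Wei, Zhang and Zhu \cite{WZZhu} found a particularly
economical proof in this case, based on a space-time estimate and a commuting
vector field.

Mixing is weak near a critical point of the shear. Bouchet and Morita \cite{BM}
predicted that the velocity decays at the same rates nonetheless, because the
vorticity is expelled from the critical point. This ``vorticity depletion'' was
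established by Wei, Zhang and Zhao \cite{WZZ2}, who also obtained the sharp damping
rates for symmetric flows and for the Kolmogorov flow \cite{WZZ3}. See \cite{BCV}
for vortices. Ionescu, Iyer and Jia \cite{IIJ} proved the sharp damping rates and
quantitative depletion in a channel with no symmetry assumption. On other domains,
Bian and Grenier \cite{BG} obtained depletion rates with a logarithmic loss, and
Beekie, Chen and Jia \cite{BCJ} recently reached the optimal pointwise rates for
$C^6$ flows on the torus. All of these quantitative results come from a detailed
description of the singularities of solutions to the Rayleigh equation. An exception
is the work of Chen, Jia, Wei and Zhang \cite{CJWZ}, which uses an almost conserved
quantity that is special to the Kolmogorov flow.

In this paper we show that no such description is needed for the theorem of
\cite{IIJ}. We prove it, in a slightly stronger form, by carrying the method of
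\cite{WZZhu} across the critical point.

\subsection{Main equations}
The Euler equations in $\T\times[0,1]$, linearized at the flow $(b(y),0)$, read
\begin{equation}\label{main}
\begin{cases}
\partial_t\omega+b(y)\partial_x\omega-b''(y)\partial_x\psi=0,\qquad
\omega|_{t=0}=\omega_0,\\
\Delta\psi=\omega,\qquad \psi|_{y=0,1}=0,\qquad
(u^x,u^y)=(-\partial_y\psi,\partial_x\psi).
\end{cases}
\end{equation}
For $k\in\Z\setminus\{0\}$ let $\Delta_k:=\partial_y^2-k^2$, and let $\Delta_k^{-1}$
be its inverse with zero Dirichlet data. The Fourier coefficients of $\omega$ in $x$
are given by
\begin{equation}\label{modes}
\omega_k(t)=e^{-iktL_k}\omega_{0k},\qquad L_k:=b-b''\Delta_k^{-1}.
\end{equation}

\subsection{The main results}
Our hypotheses are those of \cite{IIJ}. Let $\Sigma:=b([0,1])$.

\begin{assumption}\label{A}
The profile $b$ belongs to $C^4([0,1])$ and has the following properties.
\begin{enumerate}
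\item It has exactly one critical point $y_\ast$ in $[0,1]$. Moreover
$0<y_\ast<1$ and $b''(y_\ast)>0$.
\item For every $k\in\Z\setminus\{0\}$, the operator $L_k$ has no eigenvalues on
$L^2(0,1)$. It has no generalized embedded eigenvalues either: if
$\lambda\in\Sigma\setminus\{b(y_\ast)\}$ and $\phi\in H^1_0(0,1)$ satisfy
\begin{equation}\label{emb}
-\Delta_k\phi+{\rm P.V.}\frac{b''\phi}{b-\lambda}
+i\pi\sum_{b(z)=\lambda}\frac{b''(z)\phi(z)}{|b'(z)|}\delta(y-z)=0
\end{equation}
as distributions on $(0,1)$, then $\phi=0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm}
Let $b$ satisfy Assumption \ref{A}, and let $\omega_0\in H^4(\T\times[0,1])$ satisfy
$\int_\T\omega_0(x,y)\,dx=0$ for all $y$. Then the solution
$\omega\in C([0,\infty),L^2)$ of \eqref{main} obeys the following bounds for $t\ge0$.

(i) Inviscid damping:
\begin{equation}\label{damp}
\|\psi(t)\|_{L^2}+\|u^y(t)\|_{L^2}\lesssim\langle t\rangle^{-2}\|\omega_0\|_{H^3},
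\qquad \|u^x(t)\|_{L^2}\lesssim\langle t\rangle^{-1}\|\omega_0\|_{H^3}.
\end{equation}

(ii) Vorticity depletion: one can write $\omega=\omega_{\rm loc}+\omega_{\rm nloc}$
so that, for every $\theta\in(0,2)$ and all $(x,y)$,
\begin{equation}\label{depl}
|\omega_{\rm loc}(t,x,y)|\lesssim|y-y_\ast|^{\theta}\|\omega_0\|_{H^4},\qquad
|\omega_{\rm nloc}(t,x,y)|\lesssim\langle t\rangle^{-\theta/2}\|\omega_0\|_{H^4}.
\end{equation}
\end{theorem}

\subsection{Remarks and main ideas of proof}
The case $\theta=7/4$ contains \cite[Theorem 1.2]{IIJ}. The full range $\theta<2$ was
suggested there as a possible improvement. We do not reach the endpoint $\theta=2$,
which is known for smoother flows on the torus \cite{BCJ}.

To explain the proof, suppose that $y_\ast=0$ and $b(0)=0$, write $L=L_k$, and
rescale time by $k$. There are three steps.

{\it Firstly}, $e^{-itL}$ is bounded on $L^2$, and the stream function is square
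integrable in time with values in $H^1$. This is a smoothing estimate in the sense of
Kato \cite{Kato}. It follows from the $H^1$ limiting absorption principle of
\cite{WZZ2}, which we prove uniformly in $k$ by the blow-up method of
\cite{WZZ2,IIJ}. For monotonic flows, \cite{WZZhu} deduces the estimate by comparison
with free transport. Free transport mixes too slowly at a critical point, so we
compare with a damped equation instead, a familiar device in control theory
\cite{Har}.

{\it Secondly}, the vector field $(1/b')\partial_y+it$ of \cite{WZZhu} is singular at
$0$. We replace it by
\[
S:=\frac{b}{b'}\,\partial_y-t\partial_t,
\]
which has regular coefficients and is the analogue of the scaling field for the wave
equation \cite{Kla}. The space-time estimate controls the errors made in commuting
$S$ with the equation. As in \cite{WZZhu}, the walls contribute terms involving
traces of the stream function.

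{\it Thirdly}, bounds on $S\omega$ and $S^2\omega$ give decay of
$\partial_t\omega=-iL\omega$ and of $\partial_t^2\omega$ in weak norms. To return to
$\omega$ we invert $L$, which amounts to solving one coercive ordinary differential
equation. Smooth data can be written as $\omega_{0k}=Lg$, with $g$ only mildly
singular at $0$. If $\tilde\omega=e^{-itL}g$ and
$\tilde\psi=\Delta_k^{-1}\tilde\omega$, then
\[
e^{-itL}\omega_{0k}=b\,\tilde\omega-b''\tilde\psi .
\]
The first term carries the factor $b\approx y^2$, and the second decays in time.
This identity is the source of depletion.

Thus we never differentiate the resolvent in the spectral parameter. We also do
without the modified Green's function, the weighted limiting absorption principles
and the cancellation between the two boundary values of the resolvent that are used
in \cite{IIJ,BCJ}. No result from the cited papers is assumed below.

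\subsection{Notations}
We translate $y$ so that $y_\ast=0$, and call the resulting interval $I=(y_-,y_+)$.
Passing to a moving frame and changing the unit of time, we arrange that $b(0)=0$ and
$b''(0)=2$. Then $b\approx y^2$ and $b'/y\approx1$ on $I$. Fix $\delta>0$ so that
$J:=[-2\delta,2\delta]\subset I$ and $b''\ge1$ on $J$. Fix
$\chi\in C_c^\infty(-2\delta,2\delta)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\delta,\delta]$, and set $\chi_r(y):=\chi(y/r)$.

By complex conjugation it suffices to treat $k\ge1$. We write $L=L_k$. Implicit
constants depend only on $b$ and on the exponents $\theta,s$, and never on $k$.
We set
\[
\|f\|:=\|f\|_{L^2(I)},\qquad \|f\|_{\Hk}^2:=\|f'\|^2+k^2\|f\|^2.
\]
We will often use the elementary bounds
\begin{equation}\label{ell}
\begin{gathered}
\|f\|_{L^\infty}\lesssim k^{-1/2}\|f\|_{\Hk},\\
\|\phi''\|+k\|\phi\|_{\Hk}+k^{1/2}\|\phi'\|_{L^\infty}\lesssim\|\Delta_k\phi\|
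\qquad\text{for }\phi\in H^2\cap H^1_0.
\end{gathered}
\end{equation}
The functions $H_\pm(y):=\sinh(k|y-y_\mp|)/\sinh k$ satisfy $\Delta_kH_\pm=0$,
$H_\pm(y_\pm)=1$ and $H_\pm(y_\mp)=0$. Since
$|H_\pm|+k^{-1}|H_\pm'|\lesssim e^{-k|y-y_\pm|}$, we have
\begin{equation}\label{H}
\|H_\pm\|_{\Hk}\lesssim k^{1/2},\qquad
\|H_\pm\|_{L^\infty}+\|\Delta_k(\chi H_\pm)\|_{L^\infty}\lesssim1.
\end{equation}
Finally, for $g\in L^2(I)$ we write
\[
\omega[g](t):=e^{-itL}g,\qquad \psi[g](t):=\Delta_k^{-1}e^{-itL}g.
\]

\section{The linearized operator at the critical value}

Define
\[
a:=b/b',\qquad Z:=a\partial_y,\qquad\text{so that}\quad Zb=b.
\]
The functions $p=b/y^2$ and $q=b'/y$ are positive and $C^2$. As $yp$ and $yq$ are
$C^3$, the functions $yp'''$ and $yq'''$ are bounded on $I\setminus\{0\}$. Hence
$a=yp/q$ belongs to $W^{3,\infty}(I)$, and $a/y\approx1$.

For $0\le s<1/2$, with derivatives taken on $I\setminus\{0\}$, we define
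\begin{gather*}
\|g\|_{X^0_s}:=\||y|^{-s}g\|,\qquad
\|g\|_{X^1_s}:=\|g\|_{X^0_s}+\|Zg\|_{X^0_s},\\
\|g\|_{X^2_s}:=\|g\|_{X^1_s}+k^{-1}\|Z^2g\|_{X^0_s},
\end{gather*}
and $X^m:=X^m_0$. Multiplication by a $C^2$ function is bounded on these spaces, and
so is multiplication by $\chi_r$, uniformly in $r$. Also $\chi_rg\to0$ in $X^m$ as
$r\to0$, for each $g\in X^m$, so $H^2(I)$ is dense in $X^m$. The Sobolev inequality
on the interval between $y/2$ and $y$ gives
\begin{equation}\label{sob}
|y|^{1/2}|g(y)|\lesssim\|g\|_{X^1}.
\end{equation}

All we need to know about $L^{-1}$ comes from the operator
\[
A\xi:=\Delta_k(b\xi)-b''\xi=b^{-1}(b^2\xi')'-k^2b\xi .
\]

\begin{lemma}\label{ode}
Let $0\le s<1/2$ and $f\in X^0_s$. There is a solution $\xi$ of $A\xi=f$ on
$I\setminus\{0\}$ with $\xi(y_\pm)=0$ and
$\|\xi\|_{X^2_s}\lesssim\|f\|_{X^0_s}$. It satisfies
\begin{equation}\label{inv}
L(f+b''\xi)=bf.
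\end{equation}
\end{lemma}

\begin{proof}
We construct $\xi$ for $y>0$; the other side is symmetric. For small $\epsilon>0$,
solve the coercive problem $-(b^2\xi')'+k^2b^2\xi=-bf$ on $(\epsilon,y_+)$ with zero
Dirichlet data. The weight
\[
n(y):=1+\int_y^{y_+}\frac{z^{1-2s}}{b(z)^2}\,dz\approx y^{-2-2s}
\]
satisfies $(b^2n')'=-(1-2s)y^{-2s}$. Multiplying the equation by $n\overline\xi$ and
taking real parts, we get
\[
\int nb^2\big(|\xi'|^2+k^2|\xi|^2\big)+\frac{1-2s}{2}\int y^{-2s}|\xi|^2
=-\Re\int nbf\overline\xi\lesssim\|f\|_{X^0_s}\|\xi\|_{X^0_s}.
\]
So $\xi$, $y\xi'$ and $ky\xi$ are bounded in $X^0_s$ by $C\|f\|_{X^0_s}$. Since
$b\xi''=f-2b'\xi'+k^2b\xi$, the same is true of $k^{-1}y^2\xi''$. We obtain $\xi$ as
a weak limit as $\epsilon\to0$.

The function $\phi=b\xi$ has $\phi/y^2$, $\phi'/y$ and $\phi''$ in $L^2$ on both
sides of $0$. Thus $\phi$ and $\phi'$ tend to zero at $0$, and
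$\phi\in H^2\cap H^1_0(I)$. Therefore $\Delta_k^{-1}(f+b''\xi)=b\xi$, which gives
\eqref{inv}.
\end{proof}

Our first application is an a priori bound for $L\Delta_k=b\Delta_k-b''$.

\begin{lemma}\label{dual}
Let $\phi\in H^1_0(I)$ and $f_0,f_1,f_2\in L^2(I)$. Suppose that, locally on
$\overline I\setminus\{0\}$, we have $\phi,f_2\in H^2$, $f_1\in H^1$ and
$b\Delta_k\phi-b''\phi=f_0+Zf_1+Z^2f_2$. Then
\[
\|\phi\|\lesssim\|f_0\|+\|f_1\|+k\big(\|f_2\|+|f_2(y_-)|+|f_2(y_+)|\big).
\]
\end{lemma}

\begin{proof}
Take $\xi$ from Lemma \ref{ode} with $f=\overline\phi$ and $s=0$. Multiply the
equation by $(1-\chi_r)\xi$, integrate by parts and let $r\to0$. With
$Z^\ast:=-Z-a'$, the result is
\[
\|\phi\|^2=\int_I\phi\,A\xi
=\int_I\big(f_0\xi+f_1Z^\ast\xi+f_2(Z^\ast)^2\xi\big)
+\big[af_2Z^\ast\xi\big]_{y_-}^{y_+}.
\]
Now use $\|\xi\|_{X^2}\lesssim\|\phi\|$, and \eqref{sob} for the boundary term.
\end{proof}

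The second application produces data in the range of $L$. The subtraction of $F/b''$
in the proof of (i) is borrowed from \cite{IIJ}.

\begin{lemma}\label{data}
Let $0\le s<1/2$.

(i) For every $F\in C^2(\overline I)$ there is $g$ with
\[
Lg=F,\qquad
\|g\|_{X^2_s}\lesssim\sum_{j\le2}k^{2-j}\|\partial_y^jF\|_{L^\infty}.
\]
There are also $G_\pm$ with $LG_\pm=b''H_\pm$ and
$\|G_\pm\|_{X^1_s}\lesssim k^{1/2}$.

(ii) Let $m\in\{1,2\}$ and $0<r\le2$. Every $g\in X^m_s$ can be split as
\begin{equation}\label{split}
g=g_r+Lh_r,\qquad \|g_r\|_{X^m}\lesssim r^s\|g\|_{X^m_s},\qquad
\|h_r\|_{X^m}\lesssim r^{s-2}\|g\|_{X^m_s}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{ode} to $f:=\Delta_k(\chi F/b'')+(1-\chi)F/b$. Since
$L\Delta_k(\chi F/b'')=bf-F$, the identity \eqref{inv} shows that
$g:=(1-\chi)F/b+b''\xi$ solves $Lg=F$. As $s<1/2$,
\[
\|g\|_{X^m_s}\lesssim\|F\|_{H^m}+\|f\|_{L^\infty},\qquad m\in\{1,2\}.
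\]
This gives the first claim. For $F=b''H_\pm$ it gives the second, by \eqref{H}.

(ii) Let $g_r:=\chi_rg$ and $f:=(g-g_r)/b$. Since $Z(1/b)=-1/b$, the support
properties of $\chi_r$ give the bound on $g_r$ and
$\|f\|_{X^m}\lesssim r^{s-2}\|g\|_{X^m_s}$. Take $h_r:=f+b''\xi$, with $\xi$ from
Lemma \ref{ode} for the exponent $0$.
\end{proof}

\section{The limiting absorption principle}

For $F\in H^1(\R)$ and $\zeta\notin\R$, the Fourier representation of the Cauchy
integral gives
\begin{equation}\label{cauchy}
\Big|\int_\R\frac{F(z)}{z-\zeta}\,dz\Big|\lesssim\|\widehat F\|_{L^1}
\lesssim\|F\|_{L^2}^{1/2}\|F'\|_{L^2}^{1/2}.
\end{equation}
It also shows that the integral extends continuously to the real axis from either
side. The boundary values are given by the Plemelj formula.

The map $y\mapsto z:=y\sqrt{b(y)/y^2}$ is a $C^2$ change of variables on
$\overline I$, in which $b=z^2$. Expanding $1/(z^2-c)$ in partial fractions, we get
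\begin{equation}\label{sing0}
\Big|\int_I\frac{F}{b-c}\,dy\Big|\lesssim|c|^{-1/2}\|F\|^{1/2}\|F'\|^{1/2},
\qquad F\in H^1_0(I),\quad\Im c>0.
\end{equation}
If $F$ vanishes on $[-\delta,\delta]$, the factor $|c|^{-1/2}$ can be omitted,
because for small $c$ the integral is not singular. Taking $F=f\varphi$ with
$f\in H^1$ and $\varphi\in H^1_0$, and using \eqref{ell}, we obtain
\begin{equation}\label{sing}
\Big|\int_I\frac{f\varphi}{b-c}\Big|\lesssim
\frac{\|f\|_{\Hk}\|\varphi\|_{\Hk}}{k|c|^{1/2}},\qquad
\Big|\int_I\frac{(1-\chi)f\varphi}{b-c}\Big|\lesssim
\frac{\|f\|_{\Hk}\|\varphi\|_{\Hk}}{k}.
\end{equation}

\begin{proposition}\label{LAP}
Let $\Im c>0$, $\phi\in H^2\cap H^1_0(I)$ and $f\in H^1(I)$. If
$(b-c)\Delta_k\phi-b''\phi=f$, then $\|\phi\|_{\Hk}\lesssim\|f\|_{\Hk}$, uniformly in
$c$ and $k$.
\end{proposition}

\begin{proof}
Set $V:=b''/(b-c)$. The function $v:=\phi+\chi f/b''\in H^1_0$ solves
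\[
-\Delta_kv+Vv=-\Delta_k(\chi f/b'')-\frac{(1-\chi)f}{b-c}.
\]
By \eqref{sing}, the pairing of the right side with any $\varphi\in H^1_0$ is
$O(\|f\|_{\Hk}\|\varphi\|_{\Hk})$. So if the proposition fails, there are $k_n$,
$c_n$ and $v_n\in H^1_0$ with $\|v_n\|_{H^1_{k_n}}=1$ such that
\begin{equation}\label{weak}
\Big|\int_Iv_n'\varphi'+k_n^2v_n\varphi+V_nv_n\varphi\Big|
\le o(1)\|\varphi\|_{H^1_{k_n}}\qquad\text{for all }\varphi\in H^1_0.
\end{equation}
The choice $\varphi=\overline{v_n}$ gives
\begin{equation}\label{minus}
\int_IV_n|v_n|^2\to-1.
\end{equation}
Hence $k_n|c_n|^{1/2}\lesssim1$, by \eqref{sing}. We pass to subsequences freely, and
assume that $c_n\to c$.

{\it Case I: $c\neq0$.} We may take $k_n=k$ fixed, and $v_n\to v$ uniformly and weakly
in $H^1_0$. By \eqref{sing0}, $\int V_n(v_n-v)\varphi\to0$ for every test function
$\varphi$. If $c\notin\Sigma$, it follows that $\Delta_kv\in L^2$ and
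$(L-c)\Delta_kv=0$. If $c\in\Sigma$, the Plemelj formula shows that $v$ solves
\eqref{emb} with $\lambda=c$. Either way $v=0$, by Assumption \ref{A}. Then
\eqref{sing0} with $F=b''|v_n|^2$ contradicts \eqref{minus}.

{\it Case II: $c=0$.} We first note that $\|v_n\|\to0$. This is clear if
$k_n\to\infty$. If $k_n=k$ is fixed, any weak limit $v$ solves $b\Delta_kv=b''v$ away
from $0$, and so vanishes by Lemma \ref{dual}. As $V_n$ is uniformly bounded outside
$J$, we conclude that
\begin{equation}\label{minusJ}
\int_JV_n|v_n|^2\to-1.
\end{equation}
On $J$ we have $0<\arg V_n\le\pi-\arg c_n$. Thus \eqref{minusJ} forces
$\gamma_n:=c_n/|c_n|\to1$.

We now rescale. Let $d_n:=|c_n|^{1/2}$, $Y:=z/d_n$ and
$W_n(Y):=d_n^{-1/2}v_n(y)$. We may assume that $k_nd_n\to\kappa\in[0,\infty)$. Then
$\|W_n'\|_{L^2}\lesssim1$, and
\[
V_n|v_n|^2\,dy=\frac{m_n|W_n|^2}{Y^2-\gamma_n}\,dY,\qquad m_n:=b''\frac{dy}{dz}.
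\]
As functions of $Y$, $dy/dz\to1$ and $m_n\to2$ in $C^1_{\rm loc}(\R)$. With
$\epsilon_n:=\Im\gamma_n$, the imaginary part of \eqref{minusJ} says that
\[
\int_{y\in J}\frac{\epsilon_nm_n}{|Y^2-\gamma_n|^2}|W_n|^2\,dY\to0.
\]
The weight is $\gtrsim1/\epsilon_n$ within distance $\epsilon_n$ of
$\pm(\Re\gamma_n)^{1/2}$. So there are points $Y_n^\pm\to\pm1$ with
$W_n(Y_n^\pm)\to0$. Consequently $W_n\to W$ locally uniformly and weakly in
$H^1_{\rm loc}(\R)$, where $W'\in L^2(\R)$ and $W(\pm1)=0$.

Test \eqref{weak} with $d_n^{1/2}\varphi(Y)$ for $\varphi\in C_c^\infty(\R)$, and pass
to the limit using \eqref{cauchy}. The delta terms in the Plemelj formula vanish
because $W(\pm1)=0$. We obtain
\[
W''=\Big(\kappa^2+\frac{2}{Y^2-1}\Big)W\qquad\text{in }\mathcal D'(\R).
\]
The right side is locally integrable, since $W$ is H\"older continuous. So
$W\in C^1(\R)$.

On $[1,\infty)$ the function $|W|^2$ is convex and vanishes at $1$. It is $o(Y)$ at
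infinity because $W'\in L^2$. Hence $W=0$ on $[1,\infty)$, and $W'(1)=0$. For
$Y\in[0,1)$ we have
\[
|W''(Y)|\lesssim\frac{|W(Y)|}{1-Y}\le\sup_{[Y,1]}|W'|,
\]
so $W=0$ on $[0,1]$ by Gr\"onwall's inequality. In the same way $W=0$ on
$(-\infty,0]$.

Finally, fix $\sigma\in C_c^\infty(\R)$ with $0\le\sigma\le1$ and $\sigma=1$ on
$[-2,2]$. Since $W=0$, \eqref{cauchy} gives $\int\sigma(Y)V_n|v_n|^2\,dy\to0$. The
rest of the integral in \eqref{minusJ} has nonnegative real part. This is a
contradiction.
\end{proof}

\section{Space-time estimates}

The next proposition is the non-monotonic counterpart of
\cite[Proposition 2.1]{WZZhu}.

\begin{proposition}\label{ST}
Suppose that $(\partial_t+iL)\omega=f_1+f_2$ on $[0,T]$, and let
$\psi=\Delta_k^{-1}\omega$. Then, uniformly in $T$,
\begin{equation}\label{st}
\|\omega\|_{L^\infty_tL^2}+\|\psi\|_{L^2_t\Hk}\lesssim
\|\omega(0)\|+\|f_1\|_{L^1_tL^2}+\|f_2\|_{L^2_t\Hk}.
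\end{equation}
In addition, for $g\in L^2(I)$,
\begin{equation}\label{trace}
\|\partial_y\psi[g](t,y_\pm)\|_{L^2_t(0,\infty)}\lesssim\|g\|.
\end{equation}
\end{proposition}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume that $f_1=0$. We extend
$f_2$ by zero for $t>T$. The operator $L$ is a compact perturbation of multiplication
by $b$ and has no eigenvalues, so its spectrum is real. Hence $\omega$ grows more
slowly than any exponential. The Laplace transform
$\widehat\omega(c):=\int_0^\infty e^{ict}\omega(t)\,dt$ is therefore defined for
$\Im c>0$, and
\begin{equation}\label{lap}
(b-c)\widehat\omega-b''\widehat\psi=-i\big(\omega(0)+\widehat{f_2}\big).
\end{equation}

{\bf Step 1: the bound on $\psi$.} If $\omega(0)=0$, apply Proposition \ref{LAP} to
\eqref{lap}, use Plancherel's theorem on the line $\Im c=\epsilon$, and let
$\epsilon\to0$. This gives $\|\psi\|_{L^2_t\Hk}\lesssim\|f_2\|_{L^2_t\Hk}$.

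In general, set $M:=1+\|b'''\|_{L^\infty}$ and solve the damped equation
\[
(\partial_t+iL)\tilde\omega=M\tilde\psi,\qquad
\tilde\psi=\Delta_k^{-1}\tilde\omega,\qquad\tilde\omega(0)=\omega(0).
\]
One integration by parts gives
\[
\frac12\frac{d}{dt}\|\tilde\omega\|^2
=\Re\int_I(M+ib'')\tilde\psi\,\Delta_k\overline{\tilde\psi}
=-M\|\tilde\psi\|_{\Hk}^2+\Im\int_Ib'''\tilde\psi\,\overline{\tilde\psi'}
\le-\|\tilde\psi\|_{\Hk}^2.
\]
Thus $\|\tilde\psi\|_{L^2_t\Hk}\le\|\omega(0)\|$. The difference
$\omega-\tilde\omega$ has zero data and forcing $f_2-M\tilde\psi$, so the previous
case applies to it.

{\bf Step 2: the bound on $\omega$.} We have $(\partial_t+ib)\omega=F$, where
$F:=ib''\psi+f_2$ is controlled in $L^2_t\Hk$ by Step 1. Near the critical point we
use
\[
\frac12\frac d{dt}\int_I\chi|\omega|^2=\Re\int_I\chi F\,\Delta_k\overline\psi
\lesssim\|F\|_{\Hk}\|\psi\|_{\Hk}
\]
and integrate in time. Away from it we write
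\[
e^{itb(y)}\omega(t,y)=\omega(0,y)+F_t(b(y),y),\qquad
F_t(\lambda,y):=\int_0^te^{i\lambda\tau}F(\tau,y)\,d\tau.
\]
Since $|b'|\gtrsim1$ for $|y|\ge\delta$, Plancherel's theorem gives
\[
\int_{|y|\ge\delta}|F_t(b(y),y)|^2\,dy
\lesssim\int_\R\|F_t(\lambda,\cdot)\|_{L^\infty}^2\,d\lambda
\lesssim\|F\|_{L^2_t\Hk}^2.
\]
This proves \eqref{st}.

{\bf Step 3: the proof of \eqref{trace}.} Let $\omega=\omega[g]$ and
$\eta:=(1-\chi)H_\pm$. By Green's identity and \eqref{H},
\[
\pm\partial_y\psi(t,y_\pm)=\int_I\eta\,\omega(t)\,dy+O(\|\psi(t)\|).
\]
We compare the integral with $N(t):=\int_I\eta e^{-itb}g\,dy$. As $|b'|\gtrsim1$ on
the support of $\eta$, Plancherel's theorem gives $\|N\|_{L^2_t}\lesssim\|g\|$. By
\eqref{lap}, the Laplace transform of $\int\eta\omega-N$ equals
$\int\eta b''\widehat\psi/(b-c)$. This is $O(\|\widehat\psi(c)\|_{\Hk})$, by
\eqref{sing} and \eqref{H}. Plancherel's theorem and \eqref{st} now give
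\eqref{trace}.
\end{proof}

\section{Bounds from the scaling vector field}

Let $S:=Z-t\partial_t$. Direct calculation, using $Zb=b$, shows that
\begin{equation}\label{comm}
(\partial_t+ib)(S+1)=S(\partial_t+ib),\qquad \Delta_kS=(S+1)\Delta_k+B,
\end{equation}
where $B:=(2a'-1)\partial_y^2+a''\partial_y+k^2$. Since $a\in W^{3,\infty}$, both
$B-k^2$ and $[Z,B]$ have the form $p\partial_y^2+q\partial_y$, with $p$ Lipschitz,
$q$ bounded, and $p,q$ independent of $k$. Pairing with $H^1_0$ functions and
integrating by parts once, we see that
\begin{equation}\label{B}
\|\Delta_k^{-1}B\phi\|_{\Hk}+\|\Delta_k^{-1}[Z,B]\phi\|_{\Hk}\lesssim\|\phi\|_{\Hk},
\qquad\phi\in H^2(I).
\end{equation}

Let $g\in H^2(I)$, $\omega=\omega[g]$ and $\psi=\psi[g]$. Since $L$ is bounded on
$H^2$, the functions $\omega$ and $\psi$ are smooth in $t$ with values in $H^2$ and
$H^4$ respectively. This justifies the calculations below. Define
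$\omega^{(j)}:=(S+1)^j\omega$ for $j\in\{1,2\}$. Then
$\omega^{(j)}(0)=(Z+1)^jg$, and \eqref{comm} gives
\begin{equation}\label{eqj}
(\partial_t+iL)\omega^{(j)}=iS^j(b''\psi)-ib''\Delta_k^{-1}\omega^{(j)}.
\end{equation}
The second identity in \eqref{comm} computes $\Delta_kS\psi$ and $\Delta_kS^2\psi$.
Taking the boundary values into account, we obtain
\begin{align}
S\psi&=\Delta_k^{-1}\big(\omega^{(1)}+B\psi\big)
+\sum_\pm(a\psi')(t,y_\pm)H_\pm,\label{S1}\\
S^2\psi&=\Delta_k^{-1}\big(\omega^{(2)}+B(2S+1)\psi+[Z,B]\psi\big)
+\sum_\pm\beta_\pm(t)H_\pm,\label{S2}
\end{align}
where $\beta_\pm(t):=S^2\psi(t,y_\pm)$.

\subsection{One commutation}

\begin{proposition}\label{first}
For $g\in X^1$ and $t\ge0$,
\begin{equation}\label{f1}
\langle t\rangle\|\psi[g](t)\|+t\|\psi[Lg](t)\|_{\Hk}
+\big\||y|^{1/2}\omega[g](t)\big\|_{L^\infty}\lesssim k^{1/2}\|g\|_{X^1}.
\end{equation}
Moreover, for $0<s<1/2$ and $g\in X^1_s$,
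\begin{equation}\label{f2}
\int_0^\infty\|\psi[g](t)\|\,dt\lesssim k^{1/2}\|g\|_{X^1_s}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: the proof of \eqref{f1}.} By density we may assume that $g\in H^2$. In
view of \eqref{S1}, the right side of \eqref{eqj} for $j=1$ is
\[
i(Zb'')\psi+ib''\Big(\Delta_k^{-1}B\psi+\sum_\pm(a\psi')(t,y_\pm)H_\pm\Big).
\]
Note that $Zb''\in C^1$. By \eqref{B}, \eqref{H} and Proposition \ref{ST}, this
expression has norm $O(k^{1/2}\|g\|)$ in $L^2_t\Hk$. We apply \eqref{st} to
$\omega^{(1)}$, and then use \eqref{S1} again, to get
\begin{equation}\label{key1}
\|\omega^{(1)}\|_{L^\infty_tL^2}+\|S\psi\|_{L^2_t\Hk}\lesssim k^{1/2}\|g\|_{X^1}.
\end{equation}
By \eqref{ell} we have $\|B\psi\|\lesssim\|\omega\|$ and
$|\psi'(t,y_\pm)|\lesssim k^{-1/2}\|\omega\|$. Thus \eqref{S1} also gives
\begin{equation}\label{key2}
\|S\psi(t)\|_{\Hk}+|\partial_yS\psi(t,y_\pm)|
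\lesssim\|\omega^{(1)}(t)\|+k^{1/2}\|\omega(t)\|\lesssim k^{1/2}\|g\|_{X^1}.
\end{equation}

Since $L\omega=i\partial_t\omega$ and $t\partial_t=Z-S$, we have the three identities
\begin{align*}
t(b\Delta_k\psi-b''\psi)&=i\big(Z\omega+\omega-\omega^{(1)}\big),\\
t\psi[Lg]&=i(Z\psi-S\psi),\\
Z(e^{itb}\omega)&=e^{itb}\big(\omega^{(1)}-\omega+itb''\psi\big).
\end{align*}
The first one and Lemma \ref{dual} bound $t\|\psi\|$, while
$\|\psi\|\lesssim\|g\|$ by \eqref{st}. The second one bounds $t\|\psi[Lg]\|_{\Hk}$, by
\eqref{key2} and $\|Z\psi\|_{\Hk}\lesssim\|\omega\|$. The third one then bounds
$\|e^{itb}\omega\|_{X^1}$, and \eqref{sob} completes the proof of \eqref{f1}. The
second identity, \eqref{st} and \eqref{key1} also show that
\begin{equation}\label{f3}
\|t\psi[Lg]\|_{L^2_tL^2}\lesssim k^{1/2}\|g\|_{X^1}.
\end{equation}

{\bf Step 2: the proof of \eqref{f2}.} For $T\ge1$, split $g=g_r+Lh_r$ as in
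\eqref{split}, with $r=T^{-1/4}$. Applying \eqref{f1} to $g_r$ and \eqref{f3} to
$h_r$, we get
\[
\int_T^{2T}\|\psi[g]\|\,dt\lesssim
k^{1/2}\big(r^s+T^{-1/2}r^{s-2}\big)\|g\|_{X^1_s}
\lesssim k^{1/2}T^{-s/4}\|g\|_{X^1_s}.
\]
Sum over dyadic $T$, and use \eqref{f1} for $t\le1$.
\end{proof}

\subsection{Two commutations}

\begin{proposition}\label{second}
For $g\in X^2$ and $t\ge0$,
\begin{equation}\label{s1}
t^2\|\psi[Lg](t)\|\lesssim k^{3/2}\|g\|_{X^2}+\int_0^t\|\psi[g](\tau)\|\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
We again assume that $g\in H^2$.

{\bf Step 1: the boundary values.} At $y=y_\pm$ we have $\psi=0$ for all $t$.
Therefore $\psi''=\omega$ and $|\omega|=|g|$ at these points. We also have
$S\psi=a\psi'$ and $-t\partial_t\psi'=(S\psi)'-a'\psi'-a\psi''$ there. It follows that
\[
\beta_\pm=\big(2a(S\psi)'-aa'\psi'-a^2\omega\big)\big|_{y=y_\pm}.
\]
By \eqref{key2}, \eqref{ell} and \eqref{sob},
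\begin{equation}\label{beta}
|\beta_\pm(t)|\lesssim k^{1/2}\|g\|_{X^1}.
\end{equation}

{\bf Step 2: the bound on $\omega^{(2)}$.} By \eqref{S2}, the right side of
\eqref{eqj} for $j=2$ is $f_1+f_2+i\sum_\pm\beta_\pm b''H_\pm$, where
\[
f_1:=i(Z^2b'')\psi,\qquad
f_2:=2i(Zb'')S\psi+ib''\Delta_k^{-1}\big(B(2S+1)\psi+[Z,B]\psi\big).
\]
We have $\|f_1\|\lesssim\|\psi\|$ because $b\in C^4$. By \eqref{B}, \eqref{st} and
\eqref{key1}, we have $\|f_2\|_{L^2_t\Hk}\lesssim k^{1/2}\|g\|_{X^1}$. To remove the
boundary terms, take $G_\pm$ from Lemma \ref{data} with $s=1/4$ and set
\[
w(t):=i\sum_\pm\int_0^t\beta_\pm(\tau)\,e^{-i(t-\tau)L}G_\pm\,d\tau,\qquad
v:=\omega^{(2)}-Lw.
\]
Then $(\partial_t+iL)v=f_1+f_2$ and $v(0)=(Z+1)^2g$. We apply \eqref{st} to $v$, and
we apply \eqref{beta} and \eqref{f2} to $w$. This gives
\begin{equation}\label{vw}
\|v(t)\|\lesssim k\|g\|_{X^2}+\int_0^t\|\psi(\tau)\|\,d\tau,\qquad
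\|\Delta_k^{-1}w(t)\|\lesssim k^{3/2}\|g\|_{X^1}.
\end{equation}

{\bf Step 3: the proof of \eqref{s1}.} The operators $Z$ and $S$ commute, and
$t^2\partial_t^2=(Z-S)(Z-S-1)$. Hence
\[
-t^2L^2\omega=t^2\partial_t^2\omega
=Z^2\omega+Z\big(\omega-2\omega^{(1)}\big)-\omega^{(1)}+v+Lw.
\]
In other words, $\phi:=-t^2\psi[Lg]-\Delta_k^{-1}w\in H^2\cap H^1_0$ satisfies
\[
b\Delta_k\phi-b''\phi=\big(v-\omega^{(1)}\big)
+Z\big(\omega-2\omega^{(1)}\big)+Z^2\omega.
\]
Now \eqref{s1} follows from Lemma \ref{dual}, the bounds \eqref{st}, \eqref{key1} and
\eqref{vw}, and $|\omega(t,y_\pm)|=|g(y_\pm)|\lesssim\|g\|_{X^1}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

The mode $k=0$ vanishes for all time. For $k\neq0$ let
\[
M_k:=\sum_{j\le2}|k|^{2-j}\|\partial_y^j\omega_{0k}\|_{L^\infty}.
\]
By \eqref{ell}, $|k|^{1/2}M_k\lesssim\sum_{j\le3}|k|^{3-j}\|\partial_y^j\omega_{0k}\|$.
Plancherel's theorem and the Cauchy--Schwarz inequality then give
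\begin{equation}\label{sum}
\sum_{k\ne0}|k|M_k^2\lesssim\|\omega_0\|_{H^3}^2,\qquad
\sum_{k\ne0}|k|^{1/2}M_k\lesssim\|\omega_0\|_{H^4}.
\end{equation}
Fix $k\ge1$, and fix $s\in(0,1/2)$ with $3/2+s>\theta$. It suffices to prove that
\begin{gather}
\langle t\rangle\|\psi_k(t)\|_{\Hk}+\langle t\rangle^2k\|\psi_k(t)\|
\lesssim k^{1/2}M_k,\label{goal1}\\
|\omega_k(t,y)|\lesssim\big(|y|+\langle t\rangle^{-1/2}\big)^\theta k^{1/2}M_k.
\label{goal2}
\end{gather}
Indeed, \eqref{goal1} and \eqref{sum} give \eqref{damp}. Likewise \eqref{goal2} and
\eqref{sum} give \eqref{depl}, with
$\omega_{\rm nloc}:=\chi(\langle t\rangle^{1/2}y)\,\omega$ and
$\omega_{\rm loc}:=\omega-\omega_{\rm nloc}$.

For $t\le1$, \eqref{st} and \eqref{ell} give
$k\|\psi_k\|_{\Hk}\lesssim\|\omega_{0k}\|$. Both bounds follow, since
$|\partial_t(e^{iktb}\omega_k)|\lesssim k|\psi_k|$. So we assume that $t\ge1$. By
Lemma \ref{data},
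\[
\omega_{0k}=Lg,\qquad\|g\|_{X^2_s}\lesssim M_k.
\]

{\bf Step 1: the proof of \eqref{goal1}.} By \eqref{modes},
$\psi_k(t)=\psi[Lg](kt)$. From \eqref{f1} we get
$kt\|\psi_k(t)\|_{\Hk}\lesssim k^{1/2}M_k$. From \eqref{s1} and \eqref{f2} we get
$(kt)^2\|\psi_k(t)\|\lesssim k^{3/2}M_k$. These imply \eqref{goal1}.

{\bf Step 2: the proof of \eqref{goal2}.} By continuity we may assume that $y\ne0$.
Set
\[
r:=|y|+t^{-1/2}\le2,\qquad\ell:=k^{-1}t^{-1/2},
\]
and let $K\subset\overline I$ be an interval of length $\ell$ containing $y$. Since
$k\ell\le1$, the Sobolev inequality on $K$ gives
\begin{equation}\label{loc}
|\phi(y)|\lesssim\ell^{-1/2}\|\phi\|+\ell^{3/2}\|\Delta_k\phi\|_{L^2(K)}.
\end{equation}
In the rest of the proof, $\omega[\,\cdot\,]$ and $\psi[\,\cdot\,]$ are evaluated at
time $kt$. We will use twice the identity
\begin{equation}\label{id}
\omega[Lf]=b\,\omega[f]-b''\psi[f].
\end{equation}

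Let $f\in X^2$. By \eqref{loc}, \eqref{f1} and \eqref{st}, we have
$|\psi[f](y)|\lesssim t^{-3/4}\|f\|_{X^1}$. Combining this with \eqref{id} and the
pointwise bound in \eqref{f1}, we obtain
\begin{equation}\label{p1}
|\omega[Lf](y)|\lesssim k^{1/2}r^{3/2}\|f\|_{X^1}.
\end{equation}
The same bound holds at every point of $K$, because $|y'|\le r$ for $y'\in K$.

Next, \eqref{s1} and the first bound in \eqref{f1} give
\[
\|\psi[Lf]\|\lesssim k^{-1/2}t^{-2}\log(2+t)\|f\|_{X^2}.
\]
We insert this and \eqref{p1} into \eqref{loc}. Since $\ell\le t^{-1/2}\le r$, we find
\[
|\psi[Lf](y)|\lesssim\big(t^{-7/4}\log(2+t)+\ell^2k^{1/2}r^{3/2}\big)\|f\|_{X^2}
\lesssim k^{1/2}r^{7/2}\log(4/r)\|f\|_{X^2}.
\]
Using \eqref{id} with $Lf$ in place of $f$, and \eqref{p1} once more, we conclude that
\begin{equation}\label{p2}
|\omega[L^2f](y)|\lesssim k^{1/2}r^{7/2}\log(4/r)\|f\|_{X^2}.
\end{equation}

Finally, split $g=g_r+Lh_r$ as in \eqref{split}, with $m=2$ and this value of $r$.
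Then $\omega_k(t)=\omega[Lg_r]+\omega[L^2h_r]$. By \eqref{p1} and \eqref{p2},
\[
|\omega_k(t,y)|\lesssim
k^{1/2}\big(r^{3/2}r^{s}+r^{7/2}r^{s-2}\log(4/r)\big)M_k
\lesssim k^{1/2}r^\theta M_k.
\]
This is \eqref{goal2}, and the proof of Theorem \ref{thm} is complete.\qed

\end{document}
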